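\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\ceilb}[1]{\left\lceil #1\right\rceil}

\begin{document}
\sloppy

\title{Locality and Availability by a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns systematic codes in which every information symbol has $t$ disjoint repair groups of size at most $r$. The main theorem of Rawat, Papailiopoulos, Dimakis and Vishwanath states that a linear code of this kind, with one parity in each repair group, has distance $d\le n-k-\lceil kt/r\rceil+t+1$.

We prove this theorem by marking $kt$ entries of the generator matrix and counting them once. The proof needs no auxiliary bound, no case distinction and no search for a codeword of small weight. It extends to non-linear codes, which answers a question raised by those authors. We also give short proofs of their general distance bound and of the optimality of their two constructions.
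\end{abstract}

\section{Introduction}

Suppose that each of $k$ data blocks must take part in $t$ parities, and that a parity may combine at most $r$ blocks. Then at least $kt/r$ parities have to be stored. Rawat {\em et al.}~\cite{RPDV} proved a refinement of this observation that accounts for fault tolerance. Consider a linear systematic code of length $n$, dimension $k$ and minimum distance $d$. If each information symbol can be rebuilt from any of $t$ disjoint groups of at most $r$ other symbols, and each group holds one parity, then
\begin{equation}
\label{eq:count}
kt\le r\bigl(n-k-(d-1-t)\bigr).
\end{equation}
This is the main theorem of \cite{RPDV} with its denominator cleared. It measures the storage cost of serving $t+1$ simultaneous requests for one block.

In this form, the theorem looks like the opening observation with $d-1-t$ of the $n-k$ parities left unused. We show that it can be proved in exactly that way.

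\noindent{\bf Our Contributions:} We move the sparse parity columns of the generator matrix ahead of the others and mark the first $t$ nonzero parity entries of each row. There are $kt$ marks, at most $r$ in any column, and none in the last $d-1-t$ columns. This gives \eqref{eq:count} for all parameters (Theorem~\ref{thm:main}).

The concluding section of \cite{RPDV} asks whether linearity can be dropped. It can, over every finite alphabet, and the count is unchanged (Theorem~\ref{thm:nonlinear}). We know of no earlier answer.

We also reprove the other three theorems of \cite{RPDV}: the bound for arbitrary repair groups (Theorem~\ref{thm:general}) and the two achievability results (Theorems~\ref{thm:pyramid} and~\ref{thm:allsymbol}). The proof of the main theorem depends on none of this additional material.

{\it Prior work on the distance bounds}:
The proof in \cite{RPDV} first bounds the number of local parities from below. It then finds an information symbol that enters few of them, treats two cases, and compares the resulting bounds. Cai {\em et al.}~\cite{CCFT} describe repair groups by parity columns of weight at most $r$, and use the fact that every row has at least $d-1$ nonzero parity entries to study optimal codes. We start from the same two facts. Lu {\em et al.}~\cite{LLX} report a short proof of the bound from the systematic generator matrix. We could not consult their text, so we cannot exclude an overlap with it. Remark~\ref{rem:compare} compares our proof with the original and with the shortest other generator-matrix argument we know.

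The general bound is due to Wang and Zhang~\cite{WZ} for linear codes. Non-linear versions appear in \cite{RPDV}, where one of two terminal cases is written out, and in Westerb\"ack {\em et al.}~\cite{WFH}, who describe their proof as partly a sketch. For $t=1$, both bounds become that of Gopalan {\em et al.}~\cite{GHSY}. Forbes and Yekhanin~\cite{FY} point out that a non-linear repair relation need not be reversible, and prove reversibility for optimal codes with $t=1$ and $r\mid k$. Theorem~\ref{thm:nonlinear} rests on the observation that a relation with one parity can always be solved for that parity.

\section{LRCs with One Parity per Repair Group}
\label{sec:def}

Let $k,r,t$ be positive integers, let $\Sigma$ be a finite alphabet with at least two letters, and write $[n]=\{1,\ldots,n\}$. All codes in $\Sigma^n$ considered here are systematic: each message in $\Sigma^k$ occupies the first $k$ coordinates of exactly one codeword. The remaining coordinates are the {\em parities}. We write $d$ for the minimum Hamming distance. Equivalently, $n-d$ is the largest size of a set of coordinates that does not determine the message.

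\begin{definition}[\cite{RPDV}]
A code is an {\em $(n,k,r,t)$-LRC} (locally repairable code) if each $i\in[k]$ has pairwise disjoint {\em repair groups} $\Gamma_1(i),\ldots,\Gamma_t(i)\subseteq[n]\setminus\{i\}$, of size at most $r$, such that $c_i$ is a function of each $\cv_{\Gamma_j(i)}$. We call it {\em single-parity} if each of these groups contains exactly one parity.
\end{definition}

In a linear code, $\cv_{\Gamma_j(i)}=0$ forces $c_i=0$. Hence $c_i$ is a fixed linear combination of the symbols in $\Gamma_j(i)$, and we call this relation the {\em repair equation}. It must involve a parity, because the information symbols are independent.

\begin{example}
\label{ex:simplex}
The binary simplex code with $n=7$, $k=3$ and $d=4$ has generator matrix $[\mathbf{I}\mid\Pm]$, where
\[
\Pm=\begin{pmatrix}
\boxed{1}&\boxed{1}&0&1\\
\boxed{1}&0&\boxed{1}&1\\
0&\boxed{1}&\boxed{1}&1
\end{pmatrix}.
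\]
We have $c_1=c_2+c_4=c_3+c_5$, and likewise for $c_2$ and $c_3$, so this is a single-parity $(7,3,2,2)$-LRC. The boxes show the $kt=6$ marks used in the proof below. They avoid the last $d-1-t=1$ column.
\end{example}

\section{Upper Bounds on the Distance of $(n,k,r,t)$-LRCs}
\label{sec:bound}

We begin with the main theorem, and then remove its two hypotheses in turn.

\begin{theorem}[{\cite[Theorem 1]{RPDV}}]
\label{thm:main}
Every linear single-parity $(n,k,r,t)$-LRC satisfies
\begin{equation}
\label{eq:main}
d\le n-k-\ceilb{\frac{kt}{r}}+t+1.
\end{equation}
\end{theorem}

\begin{proof}
Let $[\mathbf{I}\mid\Pm]$ be the generator matrix. Solving the repair equation of $\Gamma_j(i)$ for its parity shows that the column of that parity has weight at most $r$ and is nonzero in row $i$. The groups of $i$ are disjoint, so row $i$ has $t$ such columns.

Move all columns of $\Pm$ of weight at most $r$ to its left end, and mark the first $t$ nonzero entries in each row of $\Pm$. All $kt$ marks fall in those columns, so no column has more than $r$ marks. Each row of $\Pm$ has at least $d-1$ nonzero entries, so every mark has at least $d-1-t$ columns to its right. Therefore
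\[
kt\le r\bigl(n-k-(d-1-t)\bigr),
\]
which is equivalent to \eqref{eq:main}.
\end{proof}

\begin{remark}
\label{rem:compare}
The proof in \cite{RPDV} passes through two auxiliary quantities: the number of local groups, and the least number $t'$ of them that contain a given information symbol. It bounds the first in terms of the second, bounds $d$ in terms of both, and compares the cases $t'=t$ and $t'>t$ using $r\le k$.

That route can be shortened by averaging, as in the Plotkin bound. If $\Pm$ has $m$ columns of weight at most $r$, two counts give
\[
kt\le mr,\qquad kd\le k+mr+k(n-k-m).
\]
One then eliminates $m$ when $r\le k$, and treats $r>k$ separately.

The marking argument makes only the first of these counts. Choosing the {\em leftmost} $t$ entries builds the distance into that count, so there is nothing to eliminate and no comparison of $r$ with $k$.
\end{remark}

The count uses only the pattern of zeros in $k$ codewords. A non-linear code supplies such a pattern as well.

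\begin{theorem}
\label{thm:nonlinear}
The bound \eqref{eq:main} holds for every single-parity $(n,k,r,t)$-LRC over $\Sigma$, linear or not.
\end{theorem}

\begin{proof}
Name two letters $0$ and $1$. Permute the letters in each parity coordinate so that the zero message has the zero codeword; this preserves distances and repair groups. Let the rows of $[\mathbf{I}\mid\Pm]$ be the codewords of the $k$ unit messages. They are at distance at least $d$ from zero, so each row of $\Pm$ has at least $d-1$ nonzero entries.

Write a repair group of $i$ as $A\cup\{p\}$, with $A\subseteq[k]\setminus\{i\}$ and $p>k$. On the codewords that vanish on $A$, we have $c_i=f(c_p)$ for some $f:\Sigma\to\Sigma$ with $f(0)=0$. On these codewords $c_i$ takes every value. Thus $f$ is onto, hence one-to-one, and $c_p=0$ exactly when $c_i=0$.

Every row with index outside $A$ is such a codeword. Consequently the column of parity $p$ is nonzero in row $i$ and zero outside the rows $A\cup\{i\}$, of which there are at most $r$. As before, each row has $t$ such columns, and the second paragraph of the proof of Theorem~\ref{thm:main} applies word for word.
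\end{proof}

When repair groups may contain several parities, the following bound takes the place of \eqref{eq:main}.

\begin{theorem}[{\cite[Theorem 2]{RPDV}}]
\label{thm:general}
Every $(n,k,r,t)$-LRC over $\Sigma$ satisfies
\begin{equation}
\label{eq:general}
d\le n-k-\ceilb{\frac{t(k-1)+1}{t(r-1)+1}}+2.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:general}.

\section{Achievability of the Single-Parity Bound}
\label{sec:achievability}

Both constructions in this section are from \cite{RPDV}, where their distance is found by a case analysis of erasure patterns. We bound the weight of a nonzero codeword instead. The constructions require the following combinatorial input.

\begin{assumption}
\label{as:partitions}
There are partitions $\Pi_1,\ldots,\Pi_t$ of $[k]$ into blocks of size $r$ such that blocks from different partitions share at most one element.
\end{assumption}

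For $k=r^t$, the axis-parallel lines of the grid $[r]^t$ are an example. Families derived from resolvable designs and zigzag codes are given in \cite{RPDV}.

\subsection{Construction I: splitting MDS parities}

This is a variant of the Pyramid codes of \cite{HCL}. Take a systematic linear maximum-distance separable (MDS) code of length $N+t$ and dimension $k\le N$. Its distance is $N+t-k+1$, so every parity entry of its generator matrix is nonzero. For $j\in[t]$, replace the parity $c_{N+j}=\sum_{i\in[k]}a_{ij}c_i$ by the $k/r$ partial sums $\sum_{i\in B}a_{ij}c_i$, one for each $B\in\Pi_j$. The new length is $n=N+kt/r$.

\begin{theorem}[{\cite[Theorem 3]{RPDV}}]
\label{thm:pyramid}
Under Assumption~\ref{as:partitions}, this code is a single-parity $(n,k,r,t)$-LRC that meets \eqref{eq:main} with equality.
\end{theorem}

\begin{proof}
If $i\in B\in\Pi_j$, then $B\setminus\{i\}$ and the partial sum over $B$ form a repair group of $i$. The $t$ groups so obtained are disjoint by Assumption~\ref{as:partitions}. A nonzero sum has a nonzero term, so splitting never lowers the weight of a codeword. Hence $d\ge N+t-k+1$, which is the right side of \eqref{eq:main}.
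\end{proof}

\subsection{Construction II: all-symbol locality}

Let $r\mid N$, $N\ge k$ and $M\ge N+t-1$. A Gabidulin code~\cite{Gab} evaluates the polynomials $\sum_{i=0}^{k-1}a_iy^{q^i}$ over $\F_{q^M}$ at $N+t-1$ points that are linearly independent over $\F_q$. By the {\em rank} of a list of symbols we mean the dimension of their $\F_q$-span. A nonzero polynomial of this form is an $\F_q$-linear map with at most $q^{k-1}$ roots, so every nonzero codeword has rank at least $N+t-k$. In particular the code is MDS, and we encode it systematically. The use of rank to analyze LRCs goes back to \cite{RKSV} and the work cited there.

Split the last $t-1$ parities along $\Pi_1,\ldots,\Pi_{t-1}$ as in Construction~I. Extend $\Pi_t$ to a partition of $[N]$ into blocks of size $r$. To each of these blocks append one parity, a combination of its symbols with nonzero coefficients in $\F_q$. The length is $n=N+N/r+(t-1)k/r$.

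\begin{theorem}[{\cite[Theorem 4]{RPDV}}]
\label{thm:allsymbol}
Under Assumption~\ref{as:partitions}, this code is a single-parity $(n,k,r,t)$-LRC that meets \eqref{eq:main} with equality. Moreover, each of its $n$ symbols is a function of $r$ others.
\end{theorem}

\begin{proof}
The repair groups are obtained as in Theorem~\ref{thm:pyramid}. Every symbol occurs in a linear relation with exactly $r+1$ terms, which gives the last assertion.

Take a nonzero Gabidulin codeword. Let $\rho$ be the rank of its first $N$ symbols and $w$ the weight of the other $t-1$. Then $\rho+w\ge N+t-k$. Thus $\rho>N-k$, and at least $(N-k)/r+1$ blocks of $[N]$ are nonzero.

A block of rank $e>0$, together with its appended parity, has weight at least $e+1$, since the nonzero symbols among them are linearly dependent over $\F_q$. The ranks of the blocks sum to at least $\rho$, and the split parities have weight at least $w$. The total weight is therefore at least
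\[
\rho+w+\frac{N-k}{r}+1\ \ge\ N+t-k+\frac{N-k}{r}+1,
\]
which is the right side of \eqref{eq:main}.
\end{proof}

\section{Conclusions and Open Problems}

The single-parity trade-off between distance, locality and availability follows from one count on the codewords of the unit messages, and it does not depend on linearity. The hypothesis of one parity per group serves only to make $t$ columns through each row sparse. With two parities in a group, both columns may be dense, and the marking argument no longer applies. We do not know the best bound when each group may contain a prescribed number of parities between $1$ and $r$.

\appendices

\section{Proof of Theorem~\ref{thm:general}}
\label{app:general}

We grow a large set of small entropy, following \cite{GHSY,PD}. The function $\eta$ and the estimate \eqref{eq:star} below appear in \cite{WFH}, which builds on \cite{WZ}. Our change is to add several groups of a symbol only when they miss the current set. Overlaps then require no further estimate.

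\begin{proof}
Put $s=\lfloor t(k-1)/(t(r-1)+1)\rfloor$, so that \eqref{eq:general} reads $d\le n-(k-1+s)$. Since $s(r-1)+s/t\le k-1$, every integer $j$ with $0\le j\le s$ satisfies
\begin{equation}
\label{eq:budget}
jr+\lceil j/t\rceil\le k-1+j.
\end{equation}

Choose a codeword $\cv$ uniformly at random. Let $H(S)$ be the entropy of $\cv_S$ to base $|\Sigma|$, and let $\eta(S)=|S|-H(S)\ge0$. By subadditivity, $\eta(S\cup T)\ge\eta(S)+\eta(T)$ for disjoint $S$ and $T$. In particular, $\eta$ is monotone.

For $i\in[k]$ and $u\in[t]$, let $T_u(i)=\{i\}\cup\Gamma_1(i)\cup\cdots\cup\Gamma_u(i)$. The symbol $c_i$ has entropy $1$ and is determined by each group. Conditioning on it gives
\begin{align}
H(T_u(i))&\le1+\sum_{l=1}^{u}\bigl(H(\Gamma_l(i))-1\bigr)\nonumber\\
&\le|T_u(i)|-u.\label{eq:star}
\end{align}

Start with $S=\emptyset$ and $j=0$. While $j<s$, pick $i\in[k]\setminus S$ and take one of two steps.
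\begin{itemize}
\item[(a)] If some repair group of $i$ meets $S$, add that group and then $i$ to $S$, and increase $j$ by $1$. At most $r$ coordinates are added. The last one adds no entropy, so $\eta(S)$ grows by at least $1$.
\item[(b)] Otherwise let $u=\min(t,s-j)$, add $T_u(i)$ to $S$, and increase $j$ by $u$. At most $ur+1$ coordinates are added. The union is disjoint, so $\eta(S)$ grows by at least $u$, by \eqref{eq:star}.
\end{itemize}
A step (b) with $u<t$ ends the process, so at any time at most $\lceil j/t\rceil$ steps of type (b) have been taken. By \eqref{eq:budget}, we always have
\[
\eta(S)\ge j,\qquad |S|\le k-1+j.
\]
It follows that $H(S)\le k-1$. Hence $S$ does not contain $[k]$, and the next $i$ can always be picked.

The process ends with $\eta(S)\ge s$ and $|S|\le k-1+s$. As $n-k=\eta([n])\ge s$, we can enlarge $S$ to exactly $k-1+s$ coordinates. Monotonicity of $\eta$ still gives $H(S)\le k-1<k$. Two distinct codewords therefore agree on $S$, and $d\le n-(k-1+s)$.
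\end{proof}

\end{document}
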